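# Hail Mary Passes in a Crowd: Risk-Taking Contests with Many Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Who takes risks in a dynamic contest with more than two agents? We study $N$ agents who compete for $K$ prizes. They watch each other's progress, switch between a safe action and a risky move with a weakly lower return, and may drop out. When $N=K+1$, we solve for an exact Markov perfect equilibrium for every $N$. Only the last agent gambles, and he quits at a threshold that depends on the positions of all his rivals through one scalar differential equation. When $N\ge K+2$, the rule "gamble only when outside the prize positions" breaks down, however low the return: near a three-way tie, even a leader wants to gamble. Nevertheless, for every $N$ and $K$, winner-takes-all included, we determine the payoffs of *all* Nash equilibria up to an explicit error. If the return is strictly lower, this error becomes negligible in long contests.

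## 1 Introduction

Trailing contestants are expected to take risks, and leading contestants to avoid them. Liu (2023) derives this pattern in a continuous-time contest between two agents who may also drop out. The follower throws "Hail Marys" however poor their return, and quits once he is too far behind. Most contests have more participants. An agent may then be ahead of one rival and behind another, and it is unclear which motive prevails.

We study Liu's contest with $N$ agents and $K$ prizes. The state is now a vector of $N-1$ gaps. The Bellman equations become a coupled system of degenerate partial differential equations, in which the agents control the second-order terms and each agent has his own free boundary.

Our main result solves this system when $N=K+1$ and the risky move has a low return (Proposition 1). The last agent gambles and everyone else plays safe. The last agent quits when his deficit reaches a threshold, which we compute from a scalar ordinary differential equation. The threshold depends on every rival, including those he has no need to overtake. It is the only threshold consistent with a well-behaved equilibrium of this form, even if asymmetric thresholds are allowed (Proposition 1′).

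The main difficulty has no counterpart with two agents. An agent in the middle of the field can move the drop-out thresholds of those below him, and so might gamble to push one of them out. We show that, after a change of variable, the equation for the threshold is concave. This makes every agent but the last risk averse (Lemma 1).

The pattern extends no further. If $N\ge K+2$, there is no well-behaved equilibrium of this form, whatever the return of the risky move (Proposition 2). In a winner-takes-all contest with three agents, if both followers gamble near a three-way tie, the leader wants to gamble too.

We can still say what agents earn, for any $N$ and $K$. Give each agent an independent exponential bonus on top of his current progress. Each agent can nearly guarantee himself the value of a sure win, multiplied by the probability that his total is among the $K$ highest. These guarantees nearly exhaust the surplus, so they pin down the payoffs of every Nash equilibrium, Markov or not (Proposition 3). The error vanishes, relative to the stakes, as the contest becomes long or the gambles become bad.

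**Related Literature.** Liu (2023) and Anderson and Cabral (2007) study two agents who choose variance and observe each other. Harris (1993) gives a general theory for a one-dimensional state. Ankirchner, Kazi-Tani, Wendt and Zhou (2024) study a ranking game with diffusion control, a fixed deadline and no exit. They treat two players and the mean field limit, and obtain approximate equilibria for many players. Gallistl (2025) notes that little is known about such games with three or more players and that existence is open. To our knowledge, Proposition 1 is the first exact equilibrium of a publicly observed diffusion-control contest with an arbitrary number of agents. It does not cover the fixed-deadline model.

Seel and Strack (2013) and Nutz and Zhang (2022) allow any number of gamblers, but each sees only his own progress, so nobody can react to a rival. The case of $K+1$ agents and $K$ prizes is central to the generalized war of attrition of Bulow and Klemperer (1999). Décamps, Gensbittel and Mariotti (2024) and Hobson and Liu (2026) study stopping games driven by a diffusion.

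We borrow two ideas. One comes from continuous-time bandits (Mandelbaum, 1987): each agent runs his own random path on his own clock, and play can be indexed by a level instead of by time. The other is the bound on the probability of reaching a goal with unfavorable gambles (Dubins and Savage, 1965). Our equilibrium path is a degenerate rank-based diffusion, related to those of Ichiba and Karatzas (2022).

Section 2 sets up the game. Section 3 solves the case $N=K+1$, Section 4 turns to contests with more losers, and Section 5 concludes. The proofs are collected in Appendix A.

## 2 Model

There are $N\ge2$ agents and $K\in\{1,\dots,N-1\}$ prizes, each worth $P$. Agents discount at rate $r>0$ and observe everyone's progress $k_1,\dots,k_N$. An agent may drop out for good at any time. While he stays, he pays a flow cost $c>0$ and chooses an action. Under the *safe action* $a_i=0$, his progress grows at rate $1$. Under the *risky move* $a_i=1$, it has drift $1+\pi$ and variance $\sigma^2>0$.

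We work with the *positions* $x_i=k_i-t$, which satisfy
$$dx_i=a_i\pi\,dt+\sqrt{a_i}\,\sigma\,dw_i \tag{1}$$
for independent Wiener processes $w_i$. We allow $a_i\in[0,1]$, read as time-sharing. The risky move has a *low return* if $\pi\le0$.

The contest is decided at Poisson rate $\lambda$, and the $K$ best remaining agents then receive the prizes. Let $e_i(t)\in[0,1]$ be the probability that a remaining agent $i$ would receive one at time $t$. It equals $1$ if fewer than $K$ rivals are weakly ahead of him, and $0$ if at least $K$ are strictly ahead. When at least $K$ agents remain, the $e_i$ sum to $K$. Ties may otherwise be broken in any way.

Write $\rho=r+\lambda$. If agent $i$ drops out at time $\zeta_i\le\infty$, his payoff is
$$U_i=\mathbb E\int_0^{\zeta_i}e^{-\rho t}\big(\lambda Pe_i(t)-c\big)\,dt. \tag{2}$$
We assume that the *profitability* $\phi=\lambda P/c$ exceeds $1$. A sure win is worth $\bar V=(\lambda P-c)/\rho$. Once at most $K$ agents remain, they all stay and earn $\bar V$. With $N=2$ and $K=1$, this is Liu's baseline model, except that he counts both agents as leaders at a tie.

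An *outcome* is a filtered probability space carrying the Wiener processes, progressively measurable $a$ and $e$, and stopping times $\zeta_i$ that obey these rules. A *Markov strategy* consists of a drop-out set and an action rule. Both depend only on who remains and on differences in positions, except that at a tie the action may also depend on $e_i$. A profile of Markov strategies is a *Markov perfect equilibrium* (MPE) if, from every state $x$ and every set of remaining agents:

1. there is an outcome in which everyone follows the profile;
2. all such outcomes give agent $i$ the same payoff $V_i(x)$; and
3. no outcome in which his rivals follow the profile gives agent $i$ more than $V_i(x)$.

The third condition covers all history-dependent deviations and all ways of breaking ties.

**Definition 1 (Hail Mary equilibrium).** An agent uses the *Hail Mary rule* if $a_i=1-e_i$, that is, if he gambles exactly when he is outside the prize positions. A *Hail Mary equilibrium* is an MPE in which, whenever more than $K$ agents remain, each agent uses this rule and drops out iff he trails his $K$-th best rival by at least some threshold. The threshold may be any positive continuous function of his rivals' relative positions.

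Let $G_j=\pi\partial_j+\frac12\sigma^2\partial_j^2$, where $\partial_j=\partial/\partial x_j$. The following regularity notion adapts Liu's. It is a hypothesis only in Propositions 1′ and 2.

**Definition 2 (Well-behaved MPE).** An MPE is *well-behaved* if the following holds for each set of remaining agents. Each $V_i$ is continuous, and its gradient is locally Lipschitz on the interior of the set where no rival drops out. Almost everywhere on the set where nobody drops out,
$$\rho V_i=\lambda Pe_i-c+\sum_{j\ne i}a_jG_jV_i+\max_{a\in[0,1]}aG_iV_i, \tag{3}$$
and $a_i$ attains the maximum.

## 3 One More Agent than Prizes

Throughout this section, $N=K+1$ and $\pi\le0$. Write $x_{(1)}\le\dots\le x_{(N)}$ for the ordered positions, so that $x_{(1)}$ is last.

### 3.1 The Drop-Out Threshold

Let $\alpha$ and $-\beta$ be the roots of $\frac12\sigma^2\xi^2+\pi\xi=\rho$. Since $\pi\le0$, we have $\alpha\ge\beta>0$. For $z>0$, define
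$$u(z)=\frac{\beta e^{\alpha z}+\alpha e^{-\beta z}}{\alpha+\beta},\qquad \ell=\phi-u,\qquad h=\frac{u''}{u'},\qquad q=\frac{h\ell}{u'}. \tag{4}$$
A last-placed agent who is a distance $z$ above his optimal quitting point has value $\bar V-\frac c\rho\ell(z)$. We call $\ell(z)$ his *loss*.

Let $\bar\kappa>0$ solve $u(\bar\kappa)=\phi$. On $(0,\bar\kappa]$, the function $q$ falls strictly from $\infty$ to $0$ (Lemma A.1). The equations
$$(n-1)\,q(\kappa_n)=1,\qquad n=2,3,\dots, \tag{5}$$
therefore define numbers $0<\kappa_2<\kappa_3<\dots<\bar\kappa$.

Given a state $x$ and a level $m$, let $n(m)=\#\{j:x_j\le m\}$. Define $\kappa(m)$ for $m\ge x_{(1)}$ by solving, from the top down,
$$\kappa'(m)=1-\big(n(m)-1\big)\,q\big(\kappa(m)\big),\qquad \kappa(m)=\kappa_N\ \text{ for } m\ge x_{(N)}. \tag{6}$$
Where $n(m)=1$, the equation reads $\kappa'=1$. The drop-out threshold is
$$k^*(x)=\kappa(x_{(2)}).$$
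It does not depend on the position of the last agent.

To interpret (6), think of the second-lowest position as a bar. If only the last agent gambles, the bar never falls. The agents it has reached take turns being last, and $\kappa(m)$ is how far each is willing to fall below a bar at $m$. For the bar to rise by $dm$, each of these $n(m)$ agents must climb by $dm$. An agent's own climb adds $u'\,dm$ to his loss. Each rival's climb takes time and may end in that rival's exit, which removes a fraction $h\,dm$ of the remaining loss. Hence $\frac{d}{dm}\ell(\kappa)=-u'+(n-1)h\ell$, which is (6).

### 3.2 Equilibrium: Only the Last Agent Gambles

**Proposition 1 (Exact equilibrium).** *Let $N=K+1$ and $\pi\le0$. The following profile is a well-behaved MPE:*

> *Every agent uses the Hail Mary rule, and the last agent drops out iff $x_{(2)}-x_{(1)}\ge k^*(x)$.*

*At states where nobody drops out, $V_i=\bar V-\frac c\rho L_i$, where*
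$$L_i(x)=\ell\big(\kappa(x_i)\big)\exp\Big(-\int_{x_{(1)}}^{x_i}n(m)\,h\big(\kappa(m)\big)\,dm\Big). \tag{7}$$

In (7), the exponential is the discounted probability that the bar reaches agent $i$, and the first factor is his loss at that point. For $N=2$, the threshold is the constant $\kappa_2$ and we recover Liu's low return equilibrium.

The heart of the proof is the following property of formula (7).

**Lemma 1.** *At states with distinct positions where nobody drops out, every agent $i$ other than the last has $\partial_iL_i\le0$ and $\partial_i^2L_i\ge0$. Hence $G_iL_i\ge0$.*

The lemma is not obvious, because $x_i$ enters $\kappa(m)$ at every lower level. By moving up, an agent makes all those below him quicker to quit. We show that this effect has diminishing returns, so a gamble cannot exploit it.

Equation (6) also yields comparative statics.

1. *A bunched field keeps the last agent in longer.* We have $\kappa_2\le k^*\le\kappa_N$, and $k^*=\kappa_N$ when all his rivals are level. For $\pi=0$, equation (5) gives
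$$\cosh\Big(\frac{\sqrt{2\rho}}{\sigma}\kappa_n\Big)=\frac{(n-1)\phi+\sqrt{(n-1)^2\phi^2+4n}}{2n}.$$
2. *Distant rivals discourage him.* The threshold is strictly decreasing in the position of every agent above the bottom two. The further ahead such an agent is, the longer it takes before he shares the risk of being last.
3. *Higher stakes keep him in longer.* The threshold is strictly increasing in $P/c$ at every state.

### 3.3 Uniqueness of the Threshold

Wars of attrition often have asymmetric equilibria, in which one agent quits early because the others are expected to hold out. No such equilibrium exists within the present class.

**Proposition 1′ (Uniqueness).** *Let $N=K+1$ and $\pi\le0$. The profile in Proposition 1 is the only well-behaved Hail Mary equilibrium.*

## 4 Two or More Losers

### 4.1 Even the Leader Gambles

With $K+2$ or more agents, several of them are outside the prize positions at once. This changes the incentives of those inside.

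**Proposition 2 (Breakdown of the Hail Mary rule).** *Let $\pi\in\mathbb R$ be arbitrary. Suppose $K+2$ agents remain, and let $x^\circ$ be a state at which three of them are tied and the other $K-1$ are strictly ahead. Consider a well-behaved MPE in which nobody drops out near $x^\circ$. In every neighborhood of $x^\circ$, the Hail Mary rule is violated on a set of positive measure.*

*In particular, with a low return, a well-behaved Hail Mary equilibrium exists if and only if $N=K+1$.*

For the intuition, take $K=1$. With two agents, the curvature of the value function jumps at the tie, which allows the follower to like risk while the leader dislikes it. Around a three-way tie there would be three such jumps, and they cannot fit together. The effect $\gamma_j$ of agent $j$'s gamble on agent 1's value is then the same whoever leads. Agent 1's Bellman equations under the three possible leaders read
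$$\gamma_2+\gamma_3=\rho V_1+c-\lambda P,\qquad \gamma_1+\gamma_3=\gamma_1+\gamma_2=\rho V_1+c.$$
They give $\gamma_1=(\rho V_1+c+\lambda P)/2>0$. So agent 1 gains from gambling even when he leads, and the return $\pi$ has dropped out of the calculation.

### 4.2 The Payoffs of All Equilibria

Now let $N$ and $K$ be arbitrary, let $\pi<0$, and set
$$\theta=\frac{2|\pi|}{\sigma^2},\qquad \delta=\frac{2\sigma^2\rho}{\pi^2}.$$
The number $\delta$ compares the time it takes a run of gambles to turn bad with the effective length $1/\rho$ of the contest. Let $E_1,\dots,E_N$ be independent exponential variables with rate $\theta$, and define
$$p_i(x)=\mathbb P\big(x_i+E_i\text{ is among the $K$ largest of }x_1+E_1,\dots,x_N+E_N\big).$$
In a winner-takes-all contest, writing $y_j=e^{\theta x_j}$,
$$p_i(x)=y_i\int_0^{1/\max_jy_j}\prod_{j\ne i}(1-y_js)\,ds,$$
because $e^{-\theta(x_j+E_j)}$ is uniform on $[0,1/y_j]$.

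Suppose $\delta<1$. Let $z_i$ be the position of agent $i$'s $K$-th best remaining rival, or $-\infty$ if there is none. His *buffered strategy* is as follows:

> Start gambling when $x_i\le z_i$, and continue until $x_i\ge z_i+\delta/\theta$. Otherwise play safe. Drop out once the total time spent gambling reaches $\bar t=(\delta/\rho)\log(1/\delta)$.

This strategy switches finitely often in finite time, so it raises none of the usual problems of continuous-time games. Below, "equilibrium" refers to any class of strategies that contains the buffered ones and in which profiles determine outcomes.

**Proposition 3 (Payoffs in long contests).** *Let $\pi<0$ and $\delta<1$, and set $\varepsilon=\frac{\lambda P}{\rho}\,\delta\big(2+\log\frac1\delta\big)$. For all $N$, $K$ and initial states $x$:*

1. *The buffered strategy gives agent $i$ at least $p_i(x)\bar V-\varepsilon$, whatever his rivals do.*
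2. *In every Nash equilibrium, $\;p_i(x)\bar V-\varepsilon\le U_i\le p_i(x)\bar V+(N-1)\varepsilon$.*
3. *The profile of buffered strategies is an $N\varepsilon$-equilibrium.*

For fixed $\phi$, the relative error $\varepsilon/\bar V$ is of order $\delta\log(1/\delta)$, uniformly in the initial state. In the limit, the $N$-agent contest is as determinate as a two-person zero-sum game. Each agent can secure his equilibrium payoff even if all his rivals collude against him.

To see why, imagine each agent's luck recorded in advance on a tape that runs only while he gambles. The highest point on agent $j$'s tape is distributed as $x_j+E_j$, and no strategy takes him above it. An agent who gambles only when he must can pass any level below his own peak. He therefore wins whenever his peak is among the $K$ highest. These probabilities sum to $K$, which leaves nothing to fight over.

## 5 Conclusion

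The two-agent logic of Hail Mary passes extends exactly to contests with a single loser, where one differential equation describes the equilibrium for any number of agents. It fails once there are two losers. In long contests, however, the payoffs of all equilibria obey a simple formula for any number of agents and prizes.

Three questions remain open. We have not constructed an exact MPE for $N\ge K+2$. For $N=K+1$, we have not excluded equilibria with other action rules, although Proposition 3 bounds their payoffs. Finally, we have not solved the many-agent contest with $\pi>0$, where Liu's preemptive motive is at work.

## Appendix A Proofs

### A.1 Proofs for Section 3

For a function of one variable, write $Gf=\pi f'+\frac12\sigma^2f''$. The function $u$ and all its derivatives solve $Gf=\rho f$, or equivalently $f''=(\alpha-\beta)f'+\alpha\beta f$. Also,
$$u(0)=1,\qquad u'(0)=0,\qquad u''(0)>0,\qquad u'''(0)\ge0.$$
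Put $Z=\ell/u'$, so that $q=hZ$, and put $Q(h)=(h-\alpha)(h+\beta)$.

**Lemma A.1.** *On $(0,\bar\kappa]$:*

*(a) $h$, $Z$ and $q$ are strictly decreasing in $z$, with $dh/dz=-Q(h)$, and $q$ falls from $\infty$ to $0$. Moreover, $0<Q\le h^2$ and $0<Q'\le2h$.*

*(b) Regard $Z$, $q$ and $T=Qq$ as functions of $h$. Then $Z/h$ is strictly increasing, $Q\,\frac{dq}{dh}\ge h(1+q)$, and $T''>2$.*

*Proof.* We have
$$h=\frac{\alpha e^{\alpha z}+\beta e^{-\beta z}}{e^{\alpha z}-e^{-\beta z}}>\alpha,\qquad \frac{dh}{dz}=\frac{u'''}{u'}-h^2=-Q(h),\qquad \frac{dZ}{dz}=-(1+q).$$
The bounds on $Q$ and $Q'=2h-\alpha+\beta$ follow from $h>\alpha\ge\beta$. Both $h$ and $Z$ tend to $\infty$ as $z\downarrow0$, and $Z(\bar\kappa)=0$. This proves (a).

As a function of $h$, $Z$ satisfies $Z'=(1+hZ)/Q$. Since $Q\le h^2$, this gives $hZ'>Z$, so $Z/h$ is strictly increasing. Next, $Q\,\frac{dq}{dh}=QZ+h(1+q)$. Finally, $T=QhZ$ gives $T'=h+(Q+hQ'+h^2)Z$, and so
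$$T''=1+(2Q'+4h)Z+\frac{Q+hQ'+h^2}{Q}(1+q)>2.\qquad∎$$

**Lemma A.2.** *Equation (6) has a unique solution, and $\kappa_{n(m)}\le\kappa(m)\le\kappa_N$ for $m\ge x_{(2)}$. In particular, $(n(m)-1)q(\kappa(m))\le1$ and $\kappa'\ge0$ there. The function $k^*$ is continuous.*

*Proof.* On an interval where $n(m)=n\ge2$, the point $\kappa_n$ is a rest point, and $\kappa'>0$ on $(\kappa_n,\bar\kappa]$. A solution that starts in $[\kappa_n,\kappa_N]$ at the top of the interval therefore stays in this range as $m$ falls. As $m$ falls, $n(m)$ and $\kappa_{n(m)}$ can only fall, so the bounds follow by induction over the intervals. Continuity follows from Gronwall's inequality. ∎

Let $\Omega_j$ be agent $j$'s drop-out set in Proposition 1. These sets are closed and disjoint. Let $D_i$ be the complement of $\bigcup_{j\ne i}\Omega_j$. Extend (7) by setting $L_i=\phi-1$ on $\Omega_i$ and $L_i=0$ on $\Omega_j$ for $j\ne i$.

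When agent $j$ is strictly last, his quitting point $b=x_{(2)}-k^*(x)$ does not depend on $x_j$, and $\kappa(m)=m-b$ on $[x_j,x_{(2)}]$. Therefore
$$L_j=\ell\big((x_j-b)^+\big),\qquad L_i=C\,u'\big((x_j-b)^+\big)\quad(i\ne j), \tag{A.1}$$
where $C$ is continuous and does not depend on $x_j$.

**Lemma A.3.** *The function $L_i$ is continuous, $0\le L_i\le\phi-1$, and $\nabla L_i$ is locally Lipschitz on $D_i$.*

*Proof.* The bounds follow from Lemma A.2. Continuity on the drop-out sets follows from (A.1).

Fix a state $x^\circ$ at which nobody drops out. For $x$ near $x^\circ$, consider the following system for $Y=(\kappa,\Lambda)$, with $Y=(\kappa_N,\ell(\kappa_N))$ for large $m$:
$$\kappa'=1+q(\kappa)-\sum_j\mathbf 1(m\ge x_j)\,q(\kappa),\qquad \Lambda'=\sum_{j\ne i}\mathbf 1(m\ge x_j)\,h(\kappa)\Lambda-\mathbf 1(m\ge x_i)\,u'(\kappa). \tag{A.2}$$
The first equation extends (6) below $x_{(1)}$. For $m\ge x_i$, the second is solved by $\Lambda=\ell(\kappa)$. For $m<x_i$, it reads $\Lambda'=n(m)h(\kappa)\Lambda$.

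Fix $m_0$ slightly below $x^\circ_{(1)}$. For all $x$ near $x^\circ$, $\kappa$ then stays bounded away from zero on $[m_0,\infty)$, and $L_i(x)=\Lambda(m_0;x)$.

The system has the form $Y'=F_0(Y)+\sum_j\mathbf 1(m\ge x_j)F_j(Y)$ with smooth $F_0,\dots,F_N$. Moving $x_j$ by $\Delta$ alters the vector field only on an interval of length $|\Delta|$. By Gronwall's inequality, $Y$ is Lipschitz in $(m,x)$, and so is the transition matrix $\Phi(m,m';x)$ of the linearized system in $(m,m',x)$. At states with distinct coordinates,
$$\partial_jY(m_0;x)=\Phi(m_0,x_j;x)\,F_j\big(Y(x_j;x)\big).$$
The right side is Lipschitz on a full neighborhood of $x^\circ$, ties included. Hence so is $\nabla L_i$.

Near a point of $\Omega_i$, we have $b=m_0-\kappa(m_0;x)$ for a fixed $m_0$ slightly below $x_{(2)}$. The same argument shows that $\nabla b$ is locally Lipschitz. Since $\ell'(0)=0$, so is the gradient of $L_i=\ell((x_i-b)^+)$. ∎

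**Proof of Lemma 1.** Write $y=x_i$, and let $n\ge1$ be the number of agents below $i$. For $x_{(1)}\le m\le y$, let $H(m,y)=h(\kappa(m))$, and let $\Lambda(m,y)$ be as in (A.2). Subscripts denote partial derivatives. For $m<y$,
$$H_m=-Q(H)+(n(m)-1)T(H),\qquad \Lambda_m=n(m)H\Lambda. \tag{A.3}$$
Here $n(m)$ does not change when $y$ moves slightly, and $L_i=\Lambda(x_{(1)},y)$.

*Step 1: derivatives at $m=y$.* In this step all functions are evaluated at $\kappa(y)$, where $q\le1/n$ by Lemma A.2. Just above $y$, there are $n+1$ agents at or below the bar. Along the diagonal, therefore,
$$\frac{d}{dy}\kappa(y)=1-nq,\qquad \frac{d}{dy}H(y,y)=-Q+nT,\qquad \frac{d}{dy}\Lambda(y,y)=-u'+nh\ell.$$
Subtracting (A.3), with $n(m)=n$, gives
$$H_y=T>0,\qquad \Lambda_y=-u'<0\qquad\text{at }m=y. \tag{A.4}$$

Differentiate the second identity along the diagonal, and use $\Lambda_{ym}=-nhu'+nT\ell$ and $T\ell=QhZ^2u'$. This yields
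$$\Lambda_{yy}=hu'\big[\,n-1+n(q-QZ^2)\,\big]\ge0\qquad\text{at }m=y, \tag{A.5}$$
because $QZ^2\le h^2Z^2=q^2\le q$.

Differentiate the first identity along the diagonal, and use $H_{ym}=(-Q'+(n-1)T')T$. By Lemma A.1,
$$H_{yy}=Q'T-T'(Q-T)=Q\Big[q^2Q'-(1-q)Q\frac{dq}{dh}\Big]\le Qh\,(3q^2-1)\qquad\text{at }m=y. \tag{A.6}$$
This is negative if $n\ge2$, since then $q\le\frac12$.

*Step 2: the case $n\ge2$.* For $m\in[x_{(2)},y)$, put $B=Q-(n(m)-1)T$. Since $n(m)\ge2$, Lemma A.1 gives $B''<0$. Differentiating (A.3) in $y$,
$$\begin{aligned}
-\partial_mH_y&=B'H_y, & -\partial_mH_{yy}&=B'H_{yy}+B''H_y^2,\\
-\partial_m\Lambda_y&=-n(m)\,(H\Lambda_y+H_y\Lambda), & -\partial_m\Lambda_{yy}&=-n(m)\,(H\Lambda_{yy}+2H_y\Lambda_y+H_{yy}\Lambda).
\end{aligned}$$
Solve these linear equations in turn, downward from $m=y$, starting from (A.4)–(A.6). Since $\Lambda>0$, we obtain
$$H_y>0,\qquad H_{yy}\le0,\qquad \Lambda_y\le0,\qquad \Lambda_{yy}\ge0\qquad\text{on }[x_{(2)},y]. \tag{A.7}$$

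It remains to pass from $x_{(2)}$ to $x_{(1)}$. We have $L_i=\Lambda(x_{(2)},y)\,f(x_{(1)})$, where $f(s)=u'(s-b)/u'(x_{(2)}-b)$. The function $f$ solves $Gf=\rho f$, with value $1$ and slope $H(x_{(2)},y)$ at $x_{(2)}$. Writing $\Delta=x_{(2)}-x_{(1)}$, it follows that
$$f(x_{(1)})=f_0(\Delta)-H(x_{(2)},y)\,\frac{e^{\beta\Delta}-e^{-\alpha\Delta}}{\alpha+\beta},$$
where $f_0$ does not depend on $y$. By (A.7), both factors of $L_i$ are positive, nonincreasing and convex in $y$. So is their product.

*Step 3: the case $n=1$.* Now $y=x_{(2)}$. For $s\in[b(y),y]$,
$$\Lambda(s,y)=R(y)\,u'\big(s-b(y)\big),\qquad R(y)=Z(\kappa(y)),\qquad b(y)=y-\kappa(y).$$
Since $\frac{d}{dy}\kappa(y)=1-q\ge0$, Lemma A.1 gives $R'\le0$, $b'=q>0$ and $b''\le0$. At $s=b(y)$,
$$\Lambda_y=-Rb'\,u''(0)\le0,\qquad \Lambda_{yy}=(-2R'b'-Rb'')\,u''(0)+R\,(b')^2\,u'''(0)\ge0.$$
The same signs hold at $s=y$, by (A.4) and (A.5). As functions of $s$, both $\Lambda_y$ and $\Lambda_{yy}$ solve $Gf=\rho f$. Such a function has no positive interior maximum and no negative interior minimum. The signs therefore hold on the whole interval, and in particular at $s=x_{(1)}$.

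In both cases $G_iL_i\ge0$, because $\pi\le0$. ∎

**Proof of Proposition 1.** By (A.1) and Lemma 1, the following hold almost everywhere on $D_i$.

- (a) Where a rival $j$ is strictly last, $G_jL_i=\rho L_i$ and $G_iL_i\ge0$.
- (b) Where $i$ is strictly last, $G_iL_i\ge\rho L_i-\rho\phi$, with equality outside $\Omega_i$.

By (2), we have $U_i=\bar V-\frac c\rho\mathcal L_i$, where
$$\mathcal L_i=\mathbb E\Big[\int_0^{\zeta_i}\rho\phi\,e^{-\rho t}(1-e_i)\,dt+(\phi-1)e^{-\rho\zeta_i}\Big].$$

*Step 1: an outcome exists.* Cut time into periods of length $1/\nu$. In each period, let one agent who is last at its start gamble, and let the others play safe. Let $A_j^\nu(t)$ be agent $j$'s cumulative gambling time. The laws of $(x^\nu,A^\nu)$ are tight on the space of continuous paths. Let $(x,A)$ be a limit point.

The $A_j$ are nondecreasing and sum to $t$. By uniform moment bounds, the processes $x_j-\pi A_j$ are orthogonal continuous martingales with quadratic variations $\sigma^2A_j$. Moreover,
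$$\int_0^t\big(x_j-\min_lx_l\big)\,dA_j=0,$$
because before the limit this integral is at most $2t$ times the modulus of continuity of $x^\nu$ at scale $1/\nu$.

Set $a_j=dA_j/dt$ and $e_j=1-a_j$. Continuous martingales with absolutely continuous covariation are stochastic integrals against a Wiener process on an extended space (Karatzas and Shreve, 1991, Theorem 3.4.2). Thus (1) holds. Run this process until it enters some $\Omega_j$. Agent $j$ then drops out, and the others stay and play safe.

*Step 2: who moves.* Take any outcome from a state $x\in D_i$ in which the rivals of $i$ follow the profile. (From other states a rival drops out at once, and the claim is immediate.) Let $\tau$ be the first time anyone drops out.

The occupation time formula for $x_j-x_l$ gives $(a_j+a_l)\mathbf 1(x_j=x_l)=0$ for almost every $t<\tau$. So an agent who gambles is not tied with anyone. At almost every $t<\tau$, one of two cases holds.

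- *Some rival $j$ has $e_j<1$.* He gambles and is weakly last, so he is strictly last. Then $a_j=1$, $e_i=1$, and the other rivals play safe.
- *All rivals have $e_j=1$.* Then they all play safe and $e_i=0$. If $a_i>0$, agent $i$ is strictly last.

*Step 3: verification.* Let $L^\nu$ be mollifications of $L_i$, with radius tending to zero. Choose bounded stopping times $\tau_k\uparrow\tau$ up to which the state stays in a compact subset of $D_i$. By Itô's formula,
$$\mathbb E\Big[\int_0^{\tau_k}\rho\phi\,e^{-\rho t}(1-e_i)\,dt+e^{-\rho\tau_k}L^\nu(x(\tau_k))\Big]-L^\nu(x)=\mathbb E\int_0^{\tau_k}e^{-\rho t}I^\nu_t\,dt,$$
where
$$I^\nu=\sum_ja_jG_jL^\nu-\rho L^\nu+\rho\phi(1-e_i).$$
By Lemma A.3, $I^\nu$ is bounded on $[0,\tau_k]$, uniformly in large $\nu$.

The relations (a) and (b) are linear and hold on open sets. At any point of such a set, they hold for $L^\nu$ once $\nu$ is large. In the first case of Step 2, this gives $I^\nu=a_iG_iL^\nu\ge0$. In the second, it gives $I^\nu\ge(1-a_i)\rho(\phi-L^\nu)\ge0$. Apply Fatou's lemma and then let $k\to\infty$:
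$$L_i(x)\le\mathbb E\Big[\int_0^{\tau}\rho\phi\,e^{-\rho t}(1-e_i)\,dt+e^{-\rho\tau}L_i(x(\tau))\Big]\le\mathcal L_i. \tag{A.8}$$
The last inequality holds because $L_i(x(\tau))\le\phi-1$ if $i$ drops out at $\tau$, and $L_i(x(\tau))=0$ if a rival does.

Now suppose $i$ also follows the profile. In the first case $a_i=0$. In the second, $a_i=1$ and the state is outside $\Omega_i$. So $I^\nu=0$ for large $\nu$, and both inequalities in (A.8) are equalities. The profile is therefore an MPE with the stated values.

Lemma A.3, together with (a), (b) and $L_i<\phi$, shows that it is well-behaved. ∎

Among the comparative statics, the first is Lemma A.2 and the second is $H_y>0$ in (A.7). The third follows by comparing solutions of (6), since $q$ and $\kappa_N$ increase with $\phi$.

**Proof of Proposition 1′.** Take a well-behaved Hail Mary equilibrium, and let $L_i=\frac\rho c(\bar V-V_i)\ge0$.

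Fix an agent $j$ and the positions of his rivals, and let $b_j$ be his quitting point. Between $b_j$ and his lowest rival, (3) gives $G_jL_j=\rho L_j-\rho\phi$, and $G_jL_i=\rho L_i$ for $i\neq j$. At $b_j$, we have $L_j=\phi-1$, $\partial_jL_j=0$ and $L_i=0$. Hence $L_j=\ell(x_j-b_j)$, and $L_i$ is proportional to $u'(x_j-b_j)$. This holds for almost all positions of the rivals, and so for all of them by continuity.

Now let $x_j$ rise to the lowest rival. At any state where $j$ is tied for last, his threshold $z_j\in(0,\bar\kappa]$ satisfies
$$L_j=\ell(z_j),\qquad \partial_jL_j=-u'(z_j),\qquad \partial_jL_i=h(z_j)L_i\quad(i\ne j). \tag{A.9}$$

Suppose all agents are tied, and write $h_j=h(z_j)$ and $Z_j=Z(z_j)$. Values depend only on differences, so $\sum_j\partial_jL_i=0$. By (A.9), $Z_i\sum_{j\ne i}h_j=1$ for every $i$. If, say, $h_1>h_2$, then with $s=\sum_{j\ge3}h_j$,
$$\frac{Z_1}{Z_2}=\frac{h_1+s}{h_2+s}\le\frac{h_1}{h_2}.$$
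This contradicts Lemma A.1(b). So all thresholds are equal at this state, and by (5) they equal $\kappa_N$.

For a general $x$ and $m\in[x_{(2)},x_{(N)}]$, consider the state with coordinates $\max\{x_j,m\}$. The agents with $x_j\le m$ are tied for last there. Call their thresholds $z_j(m)$. Differentiating $L_i=\ell(z_i(m))$ in $m$ and using (A.9),
$$z_i'(m)=1-Z(z_i)\sum_{j\ne i:\,x_j\le m}h(z_j).$$
The functions $z_i=\kappa$ solve this system and take the right value at $x_{(N)}$. Uniqueness for ordinary differential equations, applied interval by interval from the top, gives $z_i(m)=\kappa(m)$. At $m=x_{(2)}$, the last agent's rivals are at their original positions, so his threshold is $k^*(x)$. ∎

### A.2 Proofs for Section 4

**Proof of Proposition 2.** Label the tied agents $1,2,3$, and write $V=V_1$. For $l\in\{1,2,3\}$, let $C_l\subset\mathbb R^{K+2}$ be the open cone on which the $l$-th coordinate is the largest of the first three.

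Suppose the Hail Mary rule holds almost everywhere near $x^\circ$. The $K-1$ agents ahead then play safe. By (3), almost everywhere near $x^\circ$,
$$\sum_{j\le3,\ j\ne l}G_jV=\rho V+c-\lambda P\,\mathbf 1(l=1)\ \text{ on }C_l,\qquad G_1V\le0\ \text{ on }C_1.$$

*Step 1: blow-up.* Let $M$ be a Lipschitz constant for $\nabla V$ near $x^\circ$. Put $\mu=\rho V(x^\circ)+c>0$ and $\Gamma_jW=\pi\partial_jV(x^\circ)+\frac12\sigma^2\partial_j^2W$. Let $\mathcal W$ be the set of functions $W$ on $\mathbb R^{K+2}$ such that $W(0)=0$, $\nabla W(0)=0$, $\nabla W$ is $M$-Lipschitz, and almost everywhere
$$\sum_{j\le3,\ j\ne l}\Gamma_jW=\mu-\lambda P\,\mathbf 1(l=1)\ \text{ on }C_l,\qquad \Gamma_1W\le0\ \text{ on }C_1. \tag{A.10}$$
These conditions are linear and pass to weak limits, so $\mathcal W$ is convex and compact in $C^1_{\rm loc}$. It is nonempty, because it contains every limit point as $s\downarrow0$ of
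$$z\mapsto s^{-2}\big[V(x^\circ+sz)-V(x^\circ)-s\nabla V(x^\circ)\cdot z\big].$$

*Step 2: averaging.* We use the Markov–Kakutani theorem: commuting continuous affine self-maps of a nonempty compact convex subset of a locally convex space have a common fixed point.

Let $\mathcal T=\{v:v_1=v_2=v_3\}$. For $v\in\mathcal T$, the maps $W\mapsto W(\cdot+v)-W(v)-\nabla W(v)\cdot(\cdot)$ commute and preserve $\mathcal W$. Their common fixed points form a nonempty compact convex set, which the dilations $W\mapsto s^{-2}W(s\,\cdot)$ preserve. A second application of the theorem gives a $W\in\mathcal W$ that is homogeneous of degree two and satisfies
$$W(z+v)=W(z)+W(v)+\nabla W(v)\cdot z\qquad(v\in\mathcal T).$$
On $\mathcal T$, the gradient $\nabla W$ is then additive and continuous, hence linear. So $W$ is a quadratic form plus a function $W_0$ of the differences among $z_1,z_2,z_3$, and $W_0$ is homogeneous of degree two.

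*Step 3: $W$ is quadratic.* Let $\{j,k,l\}=\{1,2,3\}$. On $C_l$, use the coordinates $(z_l-z_j,\,z_l-z_k)$, which range over a quadrant. By (A.10), $W_0$ has a constant Laplacian there. In polar coordinates, $W_0=R^2f(\vartheta)$ with $f''+4f$ constant, so $W_0$ is a quadratic form on the quadrant.

Thus $W$ equals a quadratic form $W^l$ on each $C_l$. Since $\nabla W$ is continuous, $W^j-W^l$ is a multiple of $(z_j-z_l)^2$. The differences $W^1-W^2$, $W^2-W^3$ and $W^3-W^1$ sum to zero, and the three squares are linearly independent. Hence $W^1=W^2=W^3$.

The $\Gamma_jW$ are therefore constants. The three equations in (A.10) give $\Gamma_1W=(\mu+\lambda P)/2>0$, which contradicts the inequality in (A.10).

For the last claim, suppose $N\ge K+2$. A Hail Mary equilibrium covers the subgames with $K+2$ remaining agents. Its thresholds are positive and continuous, so nobody drops out near $x^\circ$. It therefore cannot be well-behaved. Existence for $N=K+1$ is Proposition 1. ∎

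**Proof of Proposition 3.** Fix an outcome in which agent $i$ uses the buffered strategy. Let $A_j(t)=\int_0^ta_j\,ds$, with $a_j=0$ after $j$ drops out.

By Knight's theorem, orthogonal continuous local martingales starting at zero are, on an enlarged space, independent Brownian motions evaluated at their quadratic variations (Revuz and Yor, 1999, Theorems V.1.9 and V.1.10). Hence
$$x_j(t)=Y_j(A_j(t)),\qquad Y_j(s)=x_j(0)+\pi s+\sigma B_j(s),$$
with independent Brownian motions $B_j$. The peaks $S_j=\sup_sY_j(s)$ are independent, and $S_j-x_j(0)$ is exponential with rate $\theta$.

Let $S^*$ be the $K$-th largest of the $S_j$ with $j\ne i$. It is independent of $Y_i$. We have $z_i(t)\le S^*$ for all $t$, and $\mathbb P(S_i>S^*)=p_i$. Define
$$\tau=\inf\{s:Y_i(s)\ge S^*+\delta/\theta\}.$$
If $A_i$ reaches $\tau$, agent $i$ stops gambling and is never caught again. So on the event $\{\tau<\bar t\}$ he never drops out.

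Whenever he plays safe, $e_i=1$. His flow payoff while he stays is thus at least $\lambda P-c-\lambda Pa_i$, and he gambles for at most $\bar t$ units of time. Therefore
$$U_i\ge\bar V\,\mathbb P(\tau<\bar t)-\lambda P\,\bar t. \tag{A.11}$$

Conditioning on $S^*$ gives $\mathbb P(\tau<\infty)\ge e^{-\delta}p_i\ge p_i-\delta$. If $\bar t\le\tau<\infty$, then $Y_i$ exceeds its starting point at some time $s\ge\bar t$. By the Markov property,
$$\mathbb P(\bar t\le\tau<\infty)\le\mathbb E\min\big\{1,e^{\theta(Y_i(\bar t)-Y_i(0))}\big\}\le\mathbb E\,e^{\theta(Y_i(\bar t)-Y_i(0))/2}=e^{-\pi^2\bar t/(2\sigma^2)}=\delta.$$
So $\mathbb P(\tau<\bar t)\ge p_i-2\delta$. Substituting into (A.11) and using $\bar V\le\lambda P/\rho$ proves part 1.

In every outcome, each remaining agent's flow payoff is at most $(\lambda P-c)e_j$. Hence
$$\sum_jU_j\le K\bar V=\sum_jp_j\bar V.$$
If every rival $j$ of $i$ earns at least $p_j\bar V-\varepsilon$, it follows that $U_i\le p_i\bar V+(N-1)\varepsilon$.

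In a Nash equilibrium, every agent earns at least his guarantee from part 1. This proves part 2. If the rivals of $i$ use buffered strategies, they earn their guarantees whatever $i$ does. Agent $i$ then earns at most $p_i\bar V+(N-1)\varepsilon$ from any deviation, and at least $p_i\bar V-\varepsilon$ from his own buffered strategy. This proves part 3. ∎
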